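# Exact Bayes Optimality of Uniform Rate Allocation in Large Sensor Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ sensors that share $R$ bits for reporting to a fusion center, which tests two hypotheses. Earlier results on how to divide the bits concern the Chernoff information or the Bhattacharyya distance. We treat the probability of error itself, minimized over all sensor and fusion rules. In Gaussian noise, for every signal-to-noise ratio and prior, giving each sensor $r$ bits is the only optimal way to spend $rN$ bits, for all but finitely many pairs $(N,r)$. Once $R/N$ exceeds a constant that does not depend on $N$, rate balancing is exactly optimal whether or not $N$ divides $R$. For a class of log-concave models that includes Gaussian, Laplacian and logistic noise, uniform allocation maximizes the Chernoff information for every $N$ and $r$. In these models it also minimizes the probability of error for each $r$ and all large $N$, and the penalty is exponential in the number of sensors that deviate from it.

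## I. Introduction

In decentralized detection, sensors observe a common phenomenon and each reports a few bits to a fusion center (FC). When the reports share one channel, the designer must decide how to divide its capacity. Chamberland and Veeravalli [1] modeled the channel by a sum rate constraint of $R$ bits. They showed that $R$ one-bit sensors maximize the Chernoff information for Gaussian and exponential observations.

Tarighati and Jaldén asked what happens when only $N<R$ sensors are available. In [2] they showed that uniform allocation maximizes the Chernoff information if that of a single sensor is concave in its rate, which they checked numerically. In [3] they passed to the Bhattacharyya distance and studied *rate balancing*, in which no two rates differ by more than one bit. They proved that it maximizes this distance in Laplacian noise, and conjectured the same in Gaussian noise. These criteria stand in for the probability of error, for which [2] and [3] give numerical evidence only. To our knowledge, no later work has proved that uniform allocation minimizes it.

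Results on exponents cannot settle this question. Moving one bit between two sensors changes the Chernoff bound by a constant factor, and the bound is itself inexact by more than that. Even sharp large deviation estimates contain a factor that depends on the lattice structure of the quantized log-likelihood ratios [4]. A poor allocation could conceivably make up its loss through this factor. For a fixed message alphabet, Tsitsiklis [5] showed that identical quantizers attain the best exponent, and Chen and Papamarcou [6] showed that they attain the best error probability up to a constant factor. We need a comparison in which no such factor is lost.

We obtain it in three steps.

1. For general observation models, a strict advantage of rate $r$ in Chernoff information implies that uniform allocation is exactly optimal for all large $N$ (Theorem 1). The proof shows that a uniform network can reproduce any lattice gain of a competitor at vanishing cost.
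2. This strict advantage holds at every rate in symmetric log-concave models (Theorem 2). In particular, the Chernoff optimality sought in [2] holds without a concavity assumption.
3. In Gaussian noise, rate balancing is exactly optimal above a threshold rate that is the same for all $N$ (Theorem 3). Together with the first two steps, this leaves only finitely many pairs $(N,r)$.

Section II formulates the problem and Section III gives the general results. Section IV treats Laplacian and Gaussian observations. Section V discusses what remains open, and Section VI concludes. The longer proofs are in the appendices.

## II. Problem Statement

The hypothesis $H\in\{0,1\}$ has prior probabilities $\pi_0,\pi_1>0$. Given $H=h$, the observations $X_1,\dots,X_N$ are independent with density $f_h$ and law $P_h$. We assume that $f_0\ne f_1$ are continuous and positive on a common open interval $\mathcal X$ and vanish outside it. We also assume that $l=\ln(f_1/f_0)$ is nondecreasing.

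Sensor $n$ sends an $r_n$-bit message $U_n=\gamma_n(X_n)$, where $r_n\in\{0,1,2,\dots\}$ and
$$\sum_{n=1}^N r_n\le R. \tag{1}$$
Every sensor rule can be replaced, without loss for any of the criteria below, by a monotone quantizer with the same rate [7]. We therefore let $\Gamma_r$ be the set of partitions of $\mathcal X$ into at most $2^r$ intervals, called cells, and identify messages with cells. When thresholds are parametrized by their $P_0$-quantiles, $\Gamma_r$ is compact and the cell probabilities are continuous.

The FC uses the maximum a posteriori (MAP) rule, so the network $\underline\gamma=(\gamma_1,\dots,\gamma_N)$ has error probability
$$P_{\rm E}(\underline\gamma)=\sum_{\underline u}\min\{\pi_0P_0(\underline u),\pi_1P_1(\underline u)\}.$$
Let $P_{\rm E}^\star(\underline r)$ be its minimum over all rules with rates $\underline r=(r_1,\dots,r_N)$. An allocation is *optimal* if it minimizes $P^\star_{\rm E}$ subject to (1). Extra bits never hurt, so some optimal allocation has total rate exactly $R$. An allocation of total rate $R$ is *balanced* if $r_{\max}-r_{\min}\le1$.

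For $\alpha\in[0,1]$ we always write $\beta=1-\alpha$, and we define
$$\mathcal C(\gamma,\alpha)=-\ln\sum_{I}P_0(I)^\beta P_1(I)^\alpha,\qquad \mathcal C_\infty(\alpha)=-\ln\int f_0^\beta f_1^\alpha\,dx,$$
where $I$ runs over the nonempty cells of $\gamma$. Both functions are continuous, are concave in $\alpha$, and vanish at $\alpha=0,1$. Also $0\le\mathcal C(\gamma,\alpha)\le\mathcal C_\infty(\alpha)$. Put
$$\mathcal C_r(\alpha)=\max_{\gamma\in\Gamma_r}\mathcal C(\gamma,\alpha),\quad \mathcal C_r^\star=\max_\alpha\mathcal C_r(\alpha),\quad \mathcal C^\star_\infty=\max_\alpha\mathcal C_\infty(\alpha),\quad \mathcal B_r=\mathcal C_r(\tfrac12).$$
The Chernoff information of a network, the criterion of [1], [2], is $\max_\alpha\sum_n\mathcal C(\gamma_n,\alpha)$. Its Bhattacharyya distance, the criterion of [3], is the same sum at $\alpha=1/2$.

The error probability is related to these quantities by a standard change of measure. Let $Y_n=\ln[P_1(U_n)/P_0(U_n)]$. Let $\Pr_\alpha$ and $\mathbb E_\alpha$ refer to the tilted law, under which the messages are independent and
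$$\Pr\nolimits_\alpha(U_n=I)=e^{\mathcal C(\gamma_n,\alpha)}P_0(I)^\beta P_1(I)^\alpha .$$
Put $\lambda=\ln(\pi_0/\pi_1)$ and $\kappa_\alpha(s)=\min\{e^{-\alpha s},e^{\beta s}\}$.

**Lemma 1.** For every network and every $\alpha\in(0,1)$,
$$P_{\rm E}=\pi_0^\beta\pi_1^\alpha\,e^{-\sum_n\mathcal C(\gamma_n,\alpha)}\;\mathbb E_\alpha\,\kappa_\alpha\Big(\sum_nY_n-\lambda\Big), \tag{2}$$
$$\pi_0\pi_1\,e^{-2\sum_n\mathcal C(\gamma_n,1/2)}\le P_{\rm E}\le e^{-\sum_n\mathcal C(\gamma_n,\alpha)}. \tag{3}$$
If $a>0$ and $a\le\alpha\le1-a$, then every sensor satisfies
$$\mathbb E_\alpha e^{a|Y_n|}\le2e^{\mathcal C_\infty^\star}. \tag{4}$$

*Proof.* For $p_0,p_1>0$ we have $\min\{p_0,p_1\}=p_0^\beta p_1^\alpha\,\kappa_\alpha(\ln(p_1/p_0))$. This gives (2) and the upper bound in (3). The lower bound follows from $(\sum\sqrt{p_0p_1})^2\le\sum\min\{p_0,p_1\}\cdot\sum\max\{p_0,p_1\}$, with $p_h=\pi_hP_h(\underline u)$. Finally, (4) follows from $p_0^\beta p_1^\alpha e^{a|\ln(p_1/p_0)|}\le p_0+p_1$. ∎

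## III. Main Results

We first state a condition on the Chernoff information and show that it implies exact optimality. We then verify it for a class of models.

**Definition.** A rate $r\ge1$ is *stable with margin* $\delta>0$ if
$$\sum_{n=1}^k\mathcal C_{r_n}(\alpha)\le k(\mathcal C_r^\star-\delta) \tag{5}$$
for all $\alpha\in[0,1]$, all $k\ge1$, and all rates $r_1,\dots,r_k$ that differ from $r$ and sum to at most $kr$.

Taking $k=1$ and $r_1=0$ shows that $\delta\le\mathcal C^\star_r$. To use (5), we need to control the last factor of (2) for arbitrary good networks. Estimates of the following kind, based on tilting and normal approximation, go back to [4], [6].

**Lemma 2.** For every $b>0$ there are constants $a,A,B,N_1>0$, depending only on $b$, the model and the prior, with the following property. Let $N\ge N_1$, let $P_{\rm E}(\underline\gamma)\le e^{-bN}$, and let $\alpha$ maximize $\sum_n\mathcal C(\gamma_n,\alpha)$. Then $a\le\alpha\le1-a$. Moreover, if $T$ is the sum of the $Y_n$ over all but at most $\sqrt N$ of the sensors, then
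$$\sup_x\Pr\nolimits_\alpha(x\le T\le x+1)\le\frac B{\sqrt N},\qquad \Pr\nolimits_\alpha(|T|\le A)\ge\frac1{B\sqrt N}. \tag{6}$$

*Proof.* See Appendix A.

**Theorem 1.** Let $r$ be stable with margin $\delta$, and fix the prior. There is an $N_0$ such that, for all $N\ge N_0$ and all allocations with $\sum_nr_n\le rN$,
$$P_{\rm E}^\star(\underline r)\ \ge\ e^{\delta k/2}\,P^\star_{\rm E}(r,\dots,r),\qquad k=\#\{n:r_n\ne r\}. \tag{7}$$
In particular, the uniform allocation is the only optimal one.

*Proof.* See Appendix B.

The theorem does not assume that the best quantizer is unique or symmetric, or that its log-likelihood ratio is nonlattice. We now turn to condition (5).

**Definition.** A model is *symmetric log-concave* if, after an increasing change of variable, $f_0$ and $f_1$ are log-concave, $f_1(x)=f_0(-x)$, and
$$l(x)=\max\{-c,\min\{x,c\}\}\quad\text{for some }c\in(0,\infty].$$
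We exclude the borderline case in which $l(x)=x$ on all of $\mathbb R$ and $\ln f_0$ is affine on $(0,\infty)$.

In such a model $\mathcal C_\infty(\alpha)=\mathcal C_\infty(1-\alpha)$, and hence $\mathcal C^\star_\infty=\mathcal C_\infty(1/2)$. For $\gamma\in\Gamma_s$, let $\gamma^+\in\Gamma_{s+1}$ be obtained by splitting each cell $I$ at $\eta_I=\ln[P_1(I)/P_0(I)]$.

**Lemma 3.** In a symmetric log-concave model, for every monotone quantizer $\gamma$ and every $\alpha\in(0,1)$,
$$2\,\mathcal C(\gamma^+,\tfrac12)>\mathcal C(\gamma,\alpha)+\mathcal C_\infty(1-\alpha). \tag{8}$$

*Proof.* See Appendix C.

The choice of splitting point, and the use of the Cauchy–Schwarz inequality to sum over cells, come from [3]. At $\alpha=1/2$, (8) gives the sufficient condition of that paper. We need every $\alpha$, because a competing network may attain its Chernoff information anywhere in $(0,1)$. The useful feature of (8) is that its left side stays at $1/2$.

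**Theorem 2.** In a symmetric log-concave model, every rate $r\ge1$ is stable. Consequently:

(a) for every $N$, the uniform allocation is the only allocation with $\sum_nr_n\le rN$ that attains the largest Chernoff information;

(b) for every prior, (7) holds for all sufficiently large $N$.

*Proof.* Define
$$\delta_s=\min_{0\le\alpha\le1}\{2\mathcal B_{s+1}-\mathcal C_s(\alpha)-\mathcal C_\infty(\alpha)\}.$$
The expression in braces is continuous. It is positive on $(0,1)$ by Lemma 3 and symmetry, and it equals $2\mathcal B_{s+1}>0$ at the endpoints. Thus $\delta_s>0$.

Taking $\alpha=1/2$ shows that the gaps $\Delta_s=\mathcal C_\infty^\star-\mathcal B_s$ satisfy $\Delta_s\ge2\Delta_{s+1}$. For $s=r-j$ with $1\le j\le r$, it follows that
$$\mathcal B_r-\mathcal B_{s+1}\ge(2^{j-1}-1)\Delta_r\ge(j-1)\Delta_r. \tag{9}$$

Consider $k$ rates as in (5). Their total surplus over $r$ is at most their total deficit. We can therefore divide them into groups, each consisting of one rate $s=r-j<r$ and $i\le j$ rates above $r$.

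If $i=0$, the group contributes
$$\mathcal C_s(\alpha)\le\tfrac12[\mathcal C_s(\alpha)+\mathcal C_\infty(\alpha)]\le\mathcal B_r-\delta_s/2.$$
If $i\ge1$, then by (9) it contributes at most
$$\mathcal C_s(\alpha)+\mathcal C_\infty(\alpha)+(i-1)\mathcal C^\star_\infty\le2\mathcal B_{s+1}-\delta_s+(i-1)(\mathcal B_r+\Delta_r)\le(i+1)\mathcal B_r-\delta_s .$$
Each group has at most $r+1$ members, and $\mathcal B_r\le\mathcal C_r^\star$. Hence (5) holds with $\delta=\min_{s<r}\delta_s/(2r+2)$.

A network with $k$ rates different from $r$ therefore has Chernoff information at most $N\mathcal C_r^\star-\delta k$, while $N$ copies of a best rate-$r$ quantizer attain $N\mathcal C_r^\star$. This proves (a). Part (b) is Theorem 1. ∎

## IV. Examples

We now take $X_n$ to be a signal $\pm m$, with $m>0$, in additive noise of unit scale.

### A. Laplacian and logistic observations

In Laplacian noise, $l(x)$ is $2x$ clipped to $[-2m,2m]$. The model is symmetric log-concave in the variable $2x$.

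In logistic noise, the tail probability $z=P_0(X>x)$ satisfies $1+(e^{2m}-1)z=e^{m-l(x)/2}$. Thus $l(X)$ has densities proportional to $e^{\mp l/2}$ on $(-2m,2m)$, and the model is symmetric log-concave in the variable $l$.

Theorem 2 applies to both models. When the budget is small, no condition on the size of the network is needed.

**Proposition 1.** In Laplacian or logistic noise, the balanced allocation is optimal for every $m$, every prior, every $N$ and every $R\le N+1$.

*Proof.* Let $q=P_0(X>0)$. The ratio $(1-q)/q$ is $2e^m-1$ in Laplacian noise and $e^m$ in logistic noise, so in both cases $\theta=[(1-q)/q]^2\ge e^{2m}$. Since $|l|\le2m$, the false alarm and detection probabilities of any test based on one unquantized observation satisfy
$$P_{\rm D}\le\theta P_{\rm F},\qquad P_{\rm D}-P_{\rm F}\le1-2q,\qquad 1-P_{\rm F}\le\theta(1-P_{\rm D}).$$
These three lines form the receiver operating characteristic of the signs of two independent observations.

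For two hypotheses, Blackwell's theorem [8] says that an experiment with an everywhere higher operating characteristic can simulate the other. The FC can therefore simulate an unquantized observation from two sign bits. Hence a pair of rates $(0,s)$ with $s\ge2$ can be replaced by $(1,s-1)$ without increasing $P^\star_{\rm E}$.

Start from an optimal allocation of total rate $R$ and repeat this step. We end with no idle sensor, or with no rate above one. For $R\le N+1$, such an allocation is balanced. ∎

### B. Gaussian observations

Here $l(x)=2mx$, and the model is symmetric log-concave in the variable $2mx$. The number $N_0$ in Theorem 1 depends on $r$, so that theorem alone leaves infinitely many networks undecided. Part (a) of the next theorem removes this dependence.

**Theorem 3.** In Gaussian noise, the following hold for every $m>0$ and every prior.

(a) There is an $r_0$ such that, for every $N$ and every $R\ge r_0N$, every optimal allocation of total rate $R$ is balanced.

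(b) For all but finitely many pairs $(N,r)$ of positive integers, the uniform allocation is the only optimal allocation of total rate $rN$.

(c) For all sufficiently large $R$ and every $N\ge R$, the only optimal allocations consist of $R$ one-bit sensors.

*Proof.* Part (a) is proved in Appendix D. It gives (b) for $r\ge r_0$ and all $N$. For each of the finitely many $r<r_0$, Theorem 2(b) covers all but finitely many $N$. In (c), at most $R$ sensors are active, so we may take $N=R$ and apply Theorem 2(b) with $r=1$. ∎

## V. Discussion

Theorem 3(c) turns the Gaussian result of [1] from a statement about an exponent into one about the exact error probability. The numerical study in [3] compares three allocations with $R=2N$ as $N$ grows. Theorem 2(b) shows that for large $N$ the uniform one beats every other allocation, whatever rules are used.

High-resolution theory has been applied to the error exponent [9] and to rate allocation for distributed computation under squared error [10]. Theorem 3(a) uses the same tools, but it concerns the error probability and is uniform in $N$. Uniformity does not follow from an expansion around the centralized detector, because at a fixed rate the network's error probability exceeds the centralized one by a factor exponential in $N$. We instead perturb two sensors and control the others through Lemma 2.

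Our results fall short of optimality for all $(N,R)$ in two respects. First, $N_0$ and $r_0$ come from compactness arguments. They depend on $m$ and the prior, and we have no numerical values for them. We know of no actual exception in Theorem 3(b).

Second, Theorem 3 does not cover noninteger values of $R/N$ between $1$ and $r_0$. A balanced network then uses two rates at a common $\alpha$, while Lemma 3 supplies good quantizers only at $\alpha=1/2$. The computations in [2] suggest that $1/2$ is always the best value in Gaussian noise, but we have not proved this.

## VI. Conclusion

Uniform rate allocation has so far been justified through bounds on the probability of error. We have shown that it minimizes the probability of error exactly in large networks with symmetric log-concave observations. In Gaussian noise this holds for all but finitely many choices of the network size and the rate per sensor.

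## Appendix A. Proof of Lemma 2

Constants below depend only on $b$, the model and the prior, and $N$ is large.

By (3), $\sum_n\mathcal C(\gamma_n,1/2)\ge b'N$ with $b'=b/3$. Hence $\mathcal C_\infty(\alpha)\ge b'$. Since $\mathcal C_\infty$ is continuous and vanishes at $0$ and $1$, we get $\alpha\in[a,1-a]$ for some $a>0$. At this interior maximum the derivative vanishes, which means $\sum_n\mathbb E_\alpha Y_n=0$. By (4), the first three absolute moments of the $Y_n$ are uniformly bounded. In particular, $\mathbb E_\alpha T=O(\sqrt N)$.

Next we bound the variance from below. Each $\mathcal C(\gamma_n,1/2)$ is at most $\mathcal C^\star_\infty$, so a fraction at least $b'/(2\mathcal C_\infty^\star)$ of the sensors have $\mathcal C(\gamma_n,1/2)\ge b'/2$. For such a sensor, the total variation distance between the two message laws is at least $\tau=1-e^{-b'/2}$. This distance equals $\mathbb E_1(1-e^{-Y_n})_+$, so
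$$P_1(Y_n>\tau/2)\ge\tau/2.$$
Because $P_1$ is absolutely continuous with respect to $P_0$, this implies $P_0(Y_n>\tau/2)\ge c_0$ for a constant $c_0>0$. On cells with $Y_n>0$, the tilted probability is at least the $P_0$-probability. Thus $\Pr_\alpha(Y_n>\tau/2)\ge c_0$.

Exchanging the hypotheses gives $\Pr_\alpha(Y_n<-\tau/2)\ge c_0$, after decreasing $c_0$ if necessary. Hence $\operatorname{Var}_\alpha Y_n\ge c_0\tau^2/4$ for these sensors, and $\operatorname{Var}_\alpha T$ lies between two positive multiples of $N$.

The Berry–Esseen theorem [11, Sec. XVI.5] bounds the distance between the distribution function of $T$ and the normal one with the same mean and variance by
$$6\,(\operatorname{Var}_\alpha T)^{-3/2}\sum_n\mathbb E_\alpha|Y_n-\mathbb E_\alpha Y_n|^3\le c_1/\sqrt N.$$
That normal density is $O(N^{-1/2})$ everywhere, which gives the first bound in (6). It is at least $c_2/\sqrt N$ on $[-\sqrt N,\sqrt N]$. For $A=(c_1+1)/c_2$ we therefore get $\Pr_\alpha(|T|\le A)\ge2/\sqrt N$. ∎

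## Appendix B. Proof of Theorem 1

Write $C=\mathcal C^\star_r$ and $p_N=P^\star_{\rm E}(r,\dots,r)$. Call a sensor *regular* if its rate is $r$. If the theorem is false, then for infinitely many $N$ there is a network $\underline\gamma$ with total rate at most $rN$, with $k\ge1$ irregular sensors, and with
$$P_{\rm E}(\underline\gamma)<e^{\delta k/2}p_N. \tag{10}$$
We pass to subsequences without changing notation. The irregular sensors have total rate at most $kr$, so (5) applies to them.

*Step 1: the network is nearly uniform.* By (3), $p_N\le e^{-NC}$. Since $\delta k\le CN$, (10) gives $P_{\rm E}(\underline\gamma)\le e^{-NC/2}$. Lemma 2 therefore applies to $\underline\gamma$, and we write $\alpha_N$ for its maximizer.

For any sum $T$ as in that lemma, (6) shows that the function $\rho(x)=\sqrt N\,\mathbb E_{\alpha_N}\kappa_{\alpha_N}(T-x)$ satisfies
$$B^{-1}e^{-A-|x|}\le\rho(x)\le B',\qquad|\ln\rho(x)-\ln\rho(x')|\le|x-x'|, \tag{11}$$
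where $B'=2B/(1-e^{-a})$. The last inequality holds because $\ln\kappa_\alpha$ is $1$-Lipschitz.

By (2) and (11), $P_{\rm E}(\underline\gamma)$ is within constant factors of $N^{-1/2}e^{-\sum_n\mathcal C(\gamma_n,\alpha_N)}$. The same reasoning, applied to $N$ copies of a quantizer that attains $C$, gives $p_N=O(N^{-1/2}e^{-NC})$. Now (5) and (10) imply
$$\frac{\delta k}2+\sum_{n\text{ regular}}[\,C-\mathcal C(\gamma_n,\alpha_N)\,]=O(1).$$
All terms are nonnegative. We may thus assume that $k$ is constant and that $\alpha_N\to\alpha\in(0,1)$.

At least $N/2$ of the terms in the sum are at most $N^{-1/2}$. The compact set $\Gamma_r$ can be covered by $o(N)$ sets whose diameters tend to zero, and one of these sets contains the rules of an unbounded number of those sensors. After relabeling, there is therefore a $\gamma^\star\in\Gamma_r$ with $\mathcal C(\gamma^\star,\alpha)=C$ such that, for each fixed $n$, sensor $n$ is regular and $\gamma_n\to\gamma^\star$.

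Let $Y^\star$ be the log-likelihood ratio of $\gamma^\star$ under the $\alpha$-tilted law. For each fixed $n$, $Y_n$ converges in law to $Y^\star$. Since $C>0$, $Y^\star$ takes at least two values.

*Step 2: the limiting prefactor is periodic.* For $M\ge0$, let $\rho_M^N$ be the function $\rho$ obtained by summing over the regular sensors other than $1,\dots,M$. By (11), the Arzelà–Ascoli theorem and a diagonal argument, we may assume that $\rho_M^N\to\rho_M$ locally uniformly for every $M$. The limits satisfy (11). If $S_j$ is a sum of $j$ independent copies of $Y^\star$, bounded convergence gives
$$\rho_M(x)=\mathbb E\,\rho_{M+j}(x-S_j). \tag{12}$$

Let $h=y-y'$ be the difference of two distinct values of $Y^\star$. Condition on which summands of $S_j$ lie in $\{y,y'\}$ and on the values of the others. Then $S_j$ is a constant plus $h$ times a binomial variable, whose number of trials tends to infinity in probability. The total variation distance between a binomial law and its unit shift is its largest point mass. Hence the distance between the laws of $S_j$ and $S_j+h$ tends to zero.

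Since $\rho_{M+j}\le B'$ for every $j$, (12) yields $\rho_M(x+h)=\rho_M(x)$. This is the argument behind the Choquet–Deny theorem [12]. Fixing one value $y_1$ of $Y^\star$, we also get from (12) that
$$\rho_M(x)=\rho_0(x+My_1). \tag{13}$$
The function $\rho_0$ is continuous, positive and periodic, so it attains a minimum $\rho_*>0$.

*Step 3: a lower bound for the given network.* Put
$$W_N=\pi_0^{1-\alpha_N}\pi_1^{\alpha_N}N^{-1/2}\exp\Big(-kC-\sum_{n\text{ regular}}\mathcal C(\gamma_n,\alpha_N)\Big).$$
Let $Y_{\rm irr}$ be the sum of the $Y_n$ over the irregular sensors. Its laws are tight by (4). From (2) and (5),
$$P_{\rm E}(\underline\gamma)\ge W_N\,e^{\delta k}\,\mathbb E_{\alpha_N}\rho_0^N(\lambda-Y_{\rm irr})\ge(1-o(1))\,W_N\,e^{\delta k}\rho_*. \tag{14}$$

*Step 4: a uniform network that nearly attains $\rho_*$.* Choose a threshold $t$ of $\gamma^\star$ between adjacent nonempty cells $I<I'$ with different log-likelihood ratios $y_I<y_{I'}$. Let $\gamma^\tau$ be obtained by moving it, and any threshold that coincides with it, to $t+\tau$.

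The cell probabilities are continuously differentiable near $\tau=0$, and $\mathcal C(\gamma^\tau,\alpha)$ is maximal there. Hence
$$\mathcal C(\gamma^\tau,\alpha)=C-o(\tau). \tag{15}$$
The derivatives of the two affected log-likelihood ratios at $\tau=0$ are
$$\dot y_I=\frac{f_0(t)}{P_1(I)}\big(e^{l(t)}-e^{y_I}\big),\qquad \dot y_{I'}=\frac{f_0(t)}{P_1(I')}\big(e^{y_{I'}}-e^{l(t)}\big).$$
Both are nonnegative, at least one is positive, and the other cells have $\dot y=0$. The $\alpha$-tilted mean $\mu$ of $\dot y$ is thus positive. Choose $\theta\in\mathbb R$ with $\rho_0(\lambda-ky_1-\theta\mu)=\rho_*$.

Form a uniform network as follows. Give the $k$ irregular sensors the rule $\gamma^\star$, give sensors $1,\dots,M$ the rule $\gamma^{\theta/M}$, and keep all other rules. Let $Y_{\rm new}$ be the total log-likelihood ratio of these $k+M$ sensors. For fixed $M$, apply (2) at $\alpha_N$ and use (13). As $N\to\infty$, the error probability of the new network, divided by $W_N$, tends to
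$$e^{M[C-\mathcal C(\gamma^{\theta/M},\alpha)]}\;\mathbb E_\alpha\,\rho_0(\lambda+My_1-Y_{\rm new}). \tag{16}$$

Now let $M\to\infty$. The first factor tends to $1$ by (15). For the second,
$$Y_{\rm new}=\sum y_{U_n}+\frac\theta M\sum_{n\le M}\dot y_{U_n}+o(1),$$
where the first sum runs over the $k+M$ sensors and uses the unperturbed log-likelihood ratios. That sum differs from $(k+M)y_1$ by a period of $\rho_0$. The second term tends to $\theta\mu$ in probability, by Chebyshev's inequality. Hence (16) tends to $\rho_*$.

Fix $M$ so that (16) is less than $e^{\delta/4}\rho_*$. Then $p_N\le e^{\delta/4}W_N\rho_*$ for large $N$. With (14) this gives
$$P_{\rm E}(\underline\gamma)\ge(1-o(1))\,e^{\delta k-\delta/4}\,p_N,$$
which contradicts (10) because $k\ge1$. ∎

## Appendix C. Proof of Lemma 3

Fix a nonempty cell $I$ and write $\eta=\eta_I\in[-c,c]$. Let $J$ be a nonempty one of the two parts $I\cap\{x<\eta\}$ and $I\cap\{x\ge\eta\}$. On $J$, the difference $l-\eta$ has constant sign, and
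$$W=|l(X)-\eta|=\min\{|X-\eta|,c'\}$$
for a constant $c'\in[0,\infty]$.

For $s\in(0,1)$, give $X$ the density proportional to $f_0^{1-s}f_1^s$ on $J$. This density is log-concave, so $S(u)=\Pr(W>u)$ is log-concave on $[0,\infty)$ [13]. Unless $W\equiv0$, we have $S(0)=1$ and therefore $S(u+v)\le S(u)S(v)$. This gives a classical moment inequality of reliability theory [14]:
$$\tfrac12\mathbb EW^2=\int_0^\infty\!\!\int_0^\infty S(u+v)\,du\,dv\le(\mathbb EW)^2. \tag{17}$$
It is strict unless $W$ is zero or exponentially distributed.

Let $G(s)=\int_Jf_0\,e^{s(l-\eta)}dx$. This function is continuous on $[0,1]$ and smooth on $(0,1)$, with $G'/G=\pm\mathbb EW$ and $G''/G=\mathbb EW^2$. By (17),
$$(1/G)''=\frac{2G'^2-GG''}{G^3}\ge0.$$
Hence $1/G(\beta)\le\alpha/G(0)+\beta/G(1)$. Substituting
$$G(0)=P_0(J),\qquad G(1)=e^{-\eta}P_1(J),\qquad G(\beta)=e^{-\beta\eta}\int_Jf_0^\alpha f_1^\beta\,dx$$
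and rearranging, we obtain
$$P_0(J)P_1(J)\le\big[\beta e^{\alpha\eta}P_0(J)+\alpha e^{-\beta\eta}P_1(J)\big]\int_Jf_0^\alpha f_1^\beta\,dx. \tag{18}$$

The bracket is additive in $J$. By the choice of $\eta$, its sum over the two parts of $I$ is $P_0(I)^\beta P_1(I)^\alpha$. Take square roots in (18), sum over all parts of all cells, and apply the Cauchy–Schwarz inequality:
$$\Big(\sum_J\sqrt{P_0(J)P_1(J)}\Big)^2\le\sum_IP_0(I)^\beta P_1(I)^\alpha\cdot\int f_0^\alpha f_1^\beta\,dx.$$
This is the weak form of (8).

For strictness it suffices to find one part on which $W$ is neither zero nor exponential, for every $s$. If $l$ is bounded, take a part on which $l$ is not constant. Otherwise $l(x)=x$ on $\mathbb R$. If some cell has a finite endpoint, the part between that endpoint and $\eta_I$ is bounded and has positive length, so it will do. If $\mathbb R$ is the only cell, then $\eta=0$. On $[0,\infty)$ the variable $W$ is then not exponential, because we excluded affine $\ln f_0$. ∎

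## Appendix D. Proof of Theorem 3(a)

Suppose the claim is false. Then there is a sequence of networks, each minimizing $P_{\rm E}$ for its own $(N,R)$, with total rate $R$, with $R/N\to\infty$, and with $r_{\max}-r_{\min}\ge2$. Limits below are taken along subsequences of this sequence.

Let sensor 1 have the lowest rate and sensor 2 the highest, and put
$$K=2^{r_{\min}},\qquad L=2^{\lfloor(r_{\min}+r_{\max})/2\rfloor}.$$
Then $L\ge2K$ and $L\to\infty$. Two $L$-level sensors use no more rate than sensors 1 and 2. We show that they eventually do strictly better, which is a contradiction. The compander, the subtractive dither and the use of Hölder's inequality below are standard tools of high-resolution quantization [15].

*Step 1: reduction to two sensors.* We may assume that $N$ is constant or tends to infinity. In the first case put $\alpha=1/2$. In the second, optimality gives $P_{\rm E}\le e^{-N\mathcal C_1^\star}$, and we take $\alpha$ from Lemma 2.

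Let $T=\sum_{n\ge3}Y_n$, and let $\nu$ be $\sqrt N$ times the tilted law of $T-\lambda$. By (4) in the first case and (6) in the second, there are constants $A,B$ such that
$$\sup_x\nu([x,x+1])\le B,\qquad\nu([-A,A])\ge1/B. \tag{19}$$
We may assume that $\alpha$ converges in $(0,1)$ and that $\nu$ converges vaguely.

We regard sensors 1 and 2 as quantizing $V_i=l(X_i)$. The tilted density $g$ of $V_i$ is normal, with mean $(\alpha-\frac12)4m^2$ and variance $4m^2$. Write $s=v_1+v_2+t$ and $\psi(s)=|e^{\beta s}-e^{-\alpha s}|$. Note that $\psi(s)\le e^{|s|}$, and that $\psi(s)/|s|\to1$ as $s\to0$, uniformly in $\alpha$.

Consider any decision based on $(U_1,U_2,T)$, and apply the change of measure behind (2). The error probability equals that of the MAP rule based on $(V_1,V_2,T)$, plus a positive multiple of
$$\mathcal R=\iiint\psi(s)\,\mathbf 1\{\text{decision}\ne\mathbf 1(s>0)\}\,g(v_1)g(v_2)\,dv_1\,dv_2\,\nu(dt).$$
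Neither the MAP term nor the multiple depends on the rules of sensors 1 and 2. It thus suffices to compare values of $\mathcal R$.

Put
$$q(x)=\int g(x-t)\,\nu(dt),\qquad w(x)=g(x)q(-x).$$
By (19), the functions $q$ are uniformly bounded and converge locally uniformly to a positive continuous function. Hence $w$ converges locally uniformly to a positive continuous $w_\infty$, under a common Gaussian envelope. Let
$$\Lambda=\Big(\int w_\infty^{1/3}dx\Big)^3\in(0,\infty),$$
and fix $\varepsilon=1/10$.

*Step 2: a lower bound for the given sensors.* Reveal $V_2$ to the FC. Also add to sensor 1 a fixed set of $n_0$ thresholds that cuts a large interval $[-A',A']$ into short pieces. Both changes can only decrease the least attainable $\mathcal R$.

Let $I=[u,u']\subset[-A',A']$ be a cell of the refined quantizer. Fix $v_2$ and $t$ with $x=-v_2-t\in I$. Then $s=v_1-x$ changes sign inside $I$, while the decision is constant for $v_1\in I$. The integral over $v_1\in I$ is therefore at least
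$$\min\Big\{\int_u^x\psi(v-x)g(v)\,dv,\ \int_x^{u'}\psi(v-x)g(v)\,dv\Big\}.$$
The variable $x$ has density $q(-x)$, and
$$\int_I\tfrac12\min\{x-u,u'-x\}^2dx=\frac{|I|^3}{24}.$$
If the pieces are short enough, then late in the sequence every such cell contributes at least $(1-\varepsilon)w_\infty(u)|I|^3/24$ to $\mathcal R$.

There are at most $K+n_0$ cells, so Hölder's inequality gives
$$\mathcal R\ge\frac{1-\varepsilon}{24(K+n_0)^2}\Big(\sum_Iw_\infty(u)^{1/3}|I|\Big)^3\ge\frac{(1-2\varepsilon)\Lambda}{24(K+n_0)^2}.$$
The last step holds for large $A'$ and short pieces, since the sum is a Riemann sum. The choice of $n_0$ depends only on $\varepsilon$ and $w_\infty$. As $K\le L/2$ and $L\to\infty$,
$$\liminf\,24L^2\mathcal R\ge4(1-2\varepsilon)\Lambda=3.2\,\Lambda. \tag{20}$$

*Step 3: an upper bound for two $L$-level sensors.* Choose a probability density $p$ such that $\ln p$ is Lipschitz, $p(x)\ge c_0/(1+x^2)$ for some $c_0>0$, and
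$$\int\frac{w_\infty}{p^2}\,dx\le(1+\varepsilon)\Lambda.$$
To obtain one, mix a small multiple of the Cauchy density with a smooth, compactly supported approximation to $w_\infty^{1/3}/\int w_\infty^{1/3}$. Let $F$ be its distribution function, and put $n=L-1$ and $\Theta=\ln L$.

Let $\xi_1,\xi_2$ be independent and uniform on $[0,1)$. Sensor $i$ sends $j_i=\lfloor nF(V_i)+\xi_i\rfloor$, which takes $L$ values. The FC computes
$$\frac{j_i+\frac12-\xi_i}n=F(V_i)+\frac{\zeta_i}n,$$
where $\zeta_1,\zeta_2$ are independent, uniform on $(-\frac12,\frac12]$, and independent of the observations. It clips this number to $[F(-2\Theta),F(2\Theta)]$ and applies $F^{-1}$ to get $\hat V_i$. It decides $1$ if $\hat V_1+\hat V_2+T>\lambda$.

Let $e=\hat v_1+\hat v_2-v_1-v_2$. The decision can differ from $\mathbf 1(s>0)$ only if $s$ lies between $0$ and $-e$. We bound the average of $\mathcal R$ over $\xi_1,\xi_2$ in two regions.

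First suppose $\max_i|v_i|>\Theta$. We have $|e|\le|v_1|+|v_2|+4\Theta$, and by (19) the integral over $t$ is at most $2B(|e|+1)e^{|e|}$. The Gaussian tails of $g$ show that this region contributes at most $\exp(-c_1\Theta^2+O(\Theta))=o(L^{-2})$, for some $c_1>0$.

Now suppose $|v_1|,|v_2|\le\Theta$. Then $1/(np(v_i))=O(\Theta^2/L)$, no clipping occurs, and uniformly
$$\hat v_i-v_i=(1+o(1))\frac{\zeta_i}{np(v_i)}.$$
Fix $v_1,t,\zeta_1,\zeta_2$ and write $v_2=v'+s$, where $v'=-v_1-t$. Only values $s=O(\Theta^2/L)$ contribute. For these, uniformly,
$$g(v_2)=(1+o(1))g(v'),\qquad p(v_2)=(1+o(1))p(v'),\qquad\psi(s)=(1+o(1))|s|.$$
Consequently $e=e_0+o(\sigma)$, where
$$e_0=\frac1n\Big(\frac{\zeta_1}{p(v_1)}+\frac{\zeta_2}{p(v')}\Big),\qquad\sigma=\frac1n\Big(\frac1{p(v_1)}+\frac1{p(v')}\Big).$$
The integral over $s$ is thus at most $g(v')[e_0^2/2+o(\sigma^2)]$. Its average over $\zeta_1,\zeta_2$ is at most
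$$\frac{1+o(1)}{24L^2}\,g(v')\Big(\frac1{p(v_1)^2}+\frac1{p(v')^2}\Big).$$

Integrate against $g(v_1)\,dv_1\,\nu(dt)$. By the symmetry between $v_1$ and $v'$, each of the two terms gives $\int w/p^2$. Some fixed choice of $\xi_1,\xi_2$ does at least as well as the average. For that choice, dominated convergence gives
$$\limsup\,24L^2\mathcal R\le2(1+\varepsilon)\Lambda=2.2\,\Lambda. \tag{21}$$

By (20) and (21), the two $L$-level sensors eventually give a strictly smaller error probability within the same rate budget. This contradicts optimality. ∎
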